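\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T_g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sR}{\mathscr R}
\newcommand{\sF}{\mathscr F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\X}{\mathsf X}
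\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\title[Stratifying universal Higgs moduli by stabilizer dimension]{A short proof of the stratification of the universal moduli space of $\SL_r(\C)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cao proved that orbit types define a complex Whitney stratification of the moduli space of polystable $\SL_r(\C)$-Higgs bundles over Teichm\"uller space, and that every stratum submerses to the base. We give a short proof directly from the charts that define the space. The strata turn out to be the connected components of the level sets of one integer, the dimension of the automorphism group. As a result, no comparison of conjugacy classes and no earlier stratification theorem is needed. We also give short proofs of Cao's three accompanying theorems, on harmonic lifts, relative symplectic forms, and the vertical Poisson bracket.
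\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $X$ be a closed Riemann surface with canonical bundle $K_X$. A Higgs bundle on $X$, in the sense of Hitchin~\cite{Hit87}, consists of a holomorphic bundle $E$ and a holomorphic section $\varphi$ of $\End E\otimes K_X$. In degree zero, it is called stable when all its proper nonzero $\varphi$-invariant subbundles have negative degree. Direct sums of such objects are called polystable, and these are the Higgs bundles that carry harmonic metrics~\cite{Hit87,Sim92}.

On a fixed curve, the moduli space has an algebraic construction due to Nitsure~\cite{Nit91} and an analytic one due to Fan~\cite{Fan22a}. It is partitioned by orbit type, that is, by the conjugacy class of the automorphism group in the gauge group. Sjamaar--Lerman~\cite{SL91} and Mayrand~\cite{May22} show that such partitions stratify finite-dimensional symplectic and hyperk\"ahler quotients. Fan~\cite{Fan22b} carries Mayrand's results over to Higgs bundles.

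When the curve varies in Teichm\"uller space $\cT$, the stable locus is studied by Collier--Toulisse--Wentworth~\cite{CTW25} and Hitchin~\cite{Hit26}. Cao~\cite{Cao26a} gives an analytic construction of the whole space $p\colon\cM\to\cT$ of marked polystable $\SL_r(\C)$-Higgs bundles. In a second paper~\cite{Cao26b}, Cao proves the stratification theorem and three further theorems about the strata. We reprove all four, for every $g\geq2$ and $r\geq2$, and keep their lettering. Our starting point is the same as that of~\cite{Cao26b}: the Kuranishi charts of~\cite{Cao26a}, which define the complex structure of $\cM$ and are recalled in Theorem~\ref{thm:charts}. No result proved in~\cite{Cao26b}, \cite{Fan22b} or~\cite{May22} is assumed.

\subsection{Strata and harmonic lifts}
By a stratum we mean a connected component of an orbit-type locus of $\cM$ (Definition~\ref{defn:types}). For a stratum $\sS$, put $\sS_b=\sS\cap p^{-1}(b)$. The main theorem is the following.

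\begin{alphthm}\label{thm:A}
The strata form a locally finite complex Whitney stratification of $\cM$, and $p$ restricts to a holomorphic submersion on each of them.
\end{alphthm}

The proof in~\cite[Sections~3--4]{Cao26b} first compares conjugacy in the gauge groups with conjugacy in a reductive stabilizer and in its compact form, using the Kempf--Ness homeomorphism. It then applies Mayrand's stratification theorem to the local model. Finally it constructs neighborhoods with connected local strata in order to apply a frontier criterion.

We replace these steps by one observation. The automorphism group of a Higgs bundle may be disconnected, but it is the set of elements of determinant one in an algebra, so its Lie algebra determines it. Let $\delta(x)$ be the dimension of this group at $x\in\cM$. Then
\begin{center}
\emph{the strata are the connected components of the level sets of $\delta$.}
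\end{center}
In a chart, each set $\{\delta\geq j\}$ is the product of a fixed smooth factor with a piece of an algebraic set. Theorem~\ref{thm:A} then follows from the finiteness of components and the curve selection lemma for semialgebraic sets. The whole argument occupies Sections~\ref{sec:local} and~\ref{sec:whitney}.

Several ingredients come from earlier work. Splitting off the fixed subspace and reducing the Whitney conditions to regularity over a point is the method of~\cite{SL91,May22,Fan22b}; Mol~\cite{Mol21} has a general criterion of this kind for locally semialgebraic partitions. Regularity over a point goes back to Whitney~\cite{Whi65}, and its proof by curve selection is classical; see~\cite{Wal75}. Filtering by stabilizer dimension is familiar from Kirwan's desingularization~\cite{Kir85}. The identity in Lemma~\ref{lem:algebra} also occurs in~\cite[Lemma~5.2]{Cao26b}, where it is used to decompose families after the stratification has been established.

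Next, let $T_{\sS/\cT}=\ker d(p|_\sS)$, and let $\HK_b$ be the Hitchin--Kobayashi homeomorphism over $b\in\cT$. A harmonic lift assigns to each point of an open subset of $\sS$ a solution of the Hitchin equations that represents it.

\begin{alphthm}\label{thm:B}
Near each point of a stratum $\sS$, gauge transformations of determinant one turn the Kuranishi family into a smooth harmonic lift. The spaces of harmonic one-forms fixed by the stabilizers make up a smooth complex vector bundle on $\sS$, canonically identified with $T_{\sS/\cT}$. On it, the $L^2$ metric and the three complex structures define canonical smooth tensors.

Each map $\HK_b$ matches unitary with complex orbit types and is a biholomorphism on every stratum. It carries the quotient hyperk\"ahler structures to these tensors on the components of $\sS_b$.
\end{alphthm}

The lifts come from the implicit function theorem, as in the stable case~\cite{KW18,CTW25}, with the Chern--Weil formula removing the cokernel. For locally split polystable families on a fixed manifold, see Azam--Rayan~\cite{AR26}. We define all tensors point by point and use a chart only to check their regularity, so nothing has to be glued.

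\subsection{Relative forms and the Poisson bracket}
The last two theorems concern the trace pairing~\eqref{eq:trace}.

\begin{alphthm}\label{thm:C}
On each stratum $\sS$, the trace pairing of vertical deformation cocycles, or equally of their invariant harmonic representatives, defines a canonical holomorphic relative two-form $\Omega_{\sS/\cT}$. This form is relatively closed and nondegenerate. In a Kuranishi chart it restricts to the reduced trace form on every local orbit-type stratum.
\end{alphthm}

\begin{alphthm}\label{thm:D}
The sheaf $\cO_\cM$ has exactly one $p^{-1}\cO_{\cT}$-bilinear holomorphic Poisson bracket that induces the inverse of $\Omega_{\sS/\cT}$ on every component of every $\sS_b$.
\end{alphthm}

Here we reuse, with its short proof, the trace identity of~\cite[Lemma~7.2]{Fan22b} and~\cite[Proposition~6.2]{Cao26b}. We pass to fixed vectors as in~\cite{SL91} and define the bracket pointwise as in~\cite{Fan22b}. A Riemann--Roch count replaces the theory of singular reduction. The supplementary results of~\cite{Cao26b} outside Theorems~A--D, such as those on Sobolev preimages of strata, are not treated.

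\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} fixes notation and states the results we quote. Sections~\ref{sec:local} and~\ref{sec:whitney} prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:harmonic}, \ref{sec:forms} and~\ref{sec:poisson}, respectively.

\section{Preliminaries}\label{sec:preliminaries}
Nothing in this section is new. The proof of Theorem~\ref{thm:A} uses only the definitions, the chart of Theorem~\ref{thm:charts} with its property~(K1), and Section~\ref{sec:classical}.

\subsection{Higgs bundles and gauge groups}
Fix a closed connected oriented surface $\Sigma$ of genus $g$ with an area form. Fix also a smooth Hermitian bundle $E\to\Sigma$ of rank $r$ with a unitary trivialization of $\det E$. Write $A^i$ for the space of complex $i$-forms with values in the trace-free endomorphisms $\End_0E$.

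A \emph{pair} on a marked curve $X=(\Sigma,j)$ is $c=(\bar\partial_c,\varphi)$, where $\bar\partial_c$ is a Dolbeault operator that is trivial on $\det E$ and $\varphi\in A^1$ has type $(1,0)$. The pairs on $X$ form an affine space over $A^1$. We call $c$ a \emph{Higgs pair} if $\bar\partial_c\varphi=0$. We call it a \emph{solution} if, in addition,
\[
 m(c):=F_c+[\varphi,\varphi^*]=0,
\]
where $F_c$ is the curvature of the Chern connection $\partial_c+\bar\partial_c$.

Fix $k\geq4$. Let $\cG\subset\cG^\C$ be the unitary and complex gauge groups of determinant one and class $W^{k+1,2}$; the proofs apply unchanged to the smooth groups. They act on $W^{k,2}$ pairs by $c^\sigma=(\sigma^{-1}\bar\partial_c\sigma,\sigma^{-1}\varphi\sigma)$. Pairs are smooth unless we say otherwise, and a gauge transformation between smooth pairs is smooth.

For a Higgs pair $c$, let $\cA_c$ be the finite-dimensional algebra of holomorphic endomorphisms of $E$ that commute with $\varphi$. The stabilizer of $c$ in $\cG^\C$ and its Lie algebra are
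\begin{equation}\label{eq:stabilizer}
 H_c=\{a\in\cA_c:\det a=1\},\qquad \fh_c=\Lie H_c .
\end{equation}
If $c$ is polystable, then $\cA_c$ is a product of matrix algebras and $H_c$ is reductive.

The points of $\cM$ are the isomorphism classes of polystable Higgs pairs on marked curves. The $\cG^\C$-orbit of a Higgs pair contains a solution exactly when the pair is polystable, and that solution is unique up to $\cG$~\cite{Hit87,Sim92}. Let $\cM_{\mathrm{Hit},b}$ be the space of solutions over $b$ modulo unitary gauge. The resulting bijection $\HK_b\colon\cM_{\mathrm{Hit},b}\to p^{-1}(b)$ is a homeomorphism~\cite[Theorem~A]{Cao26a}.

\begin{defn}\label{defn:types}
The \emph{orbit type} of $[c]\in\cM$ is the conjugacy class of $H_c$ in $\cG^\C$. The orbit type of $[c]\in\cM_{\mathrm{Hit},b}$ is the conjugacy class of $K_c=H_c\cap\cG$ in $\cG$. In both spaces, a \emph{stratum} is a connected component of the set of points of one orbit type.
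\end{defn}

A locally finite partition into connected locally closed complex submanifolds is a \emph{complex Whitney stratification} if any two distinct members $\sR,\sS$ satisfy the following conditions.
\begin{itemize}
\item Frontier condition: if $\sS$ meets $\overline\sR$, then $\sS\subset\overline\sR$.
\item Whitney conditions: let $x_i\in\sR$ and $y_i\in\sS$ tend to $x\in\sS$, and let $T_{x_i}\sR\to\tau$ in a local analytic embedding. Then $\tau$ contains (a) the space $T_x\sS$, and (b) every limit of the lines spanned by $x_i-y_i$.
\end{itemize}
The choice of local embedding does not matter.

\subsection{Deformation complex}
A Higgs pair $c$ defines operators
\[
 D''=\bar\partial_c+[\varphi,\cdot],\qquad D'=\partial_c+[\varphi^*,\cdot]
\]
of square zero on $A^\bullet$. Let $\bH^i(c)$ be the cohomology of $D''$. Then $\bH^0(c)=\fh_c$, and $\bH^2(c)=\fh_c^*$ by Serre duality. The \emph{trace pairing} on $A^1$ is the skew form
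\begin{equation}\label{eq:trace}
 \Omega(s,t)=\int_\Sigma\tr(s\wedge t).
\end{equation}
By Stokes' theorem, exact forms are $\Omega$-orthogonal to closed forms, both for $D''$ and for $D'$. In particular $\Omega$ descends to $\bH^1(c)$.

Now let $c$ be a solution, and let $\Lambda$ be contraction with the area form. The K\"ahler identities~\cite[Sections~1--2]{Sim92} give $(D'')^*=-i[\Lambda,D']$ and show that $D'$ and $D''$ have the same Laplacian $\Delta$. Hence the space of harmonic one-forms is $\cH^1(c)=\ker D'\cap\ker D''$. It is stable under conjugation by $H_c$, and we identify it with $\bH^1(c)$. On sections, $\Delta=-i\Lambda D'D''$ commutes with $\xi\mapsto\xi^*$, so $\cA_c$ is closed under adjoints. Differentiating $m$ at $c$ gives
\begin{equation}\label{eq:dm}
 dm(\eta)=D'\eta-(D'\eta)^*,\qquad
 i\Lambda\,dm(D''\xi)=-\Delta(\xi+\xi^*).
\end{equation}

The space of pairs on $X$ is flat hyperk\"ahler. Its complex structures are $Is=is$, $Js=\star s^*$ and $IJ$, and its metric is the real part of the $L^2$ product $\Omega(s,Jt)$. The solutions are the zeros of the hyperk\"ahler moment map of $\cG$, and $I,J$ preserve $\cH^1(c)$~\cite[Section~6]{Hit87}.

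\subsection{Relative Kuranishi charts}
Let $c$ be a solution on $X$ representing $x\in\cM$, and let $b_0=p(x)$. Put $H=H_c$, $\fh=\fh_c$ and $V=\cH^1(c)$. Define $\nu\colon V\to\fh^*$, the reduced variety $Q$, and its affine quotient by
\[
 \langle\nu(v),\xi\rangle=\tfrac12\Omega([\xi,v],v),\qquad
 Q=\nu^{-1}(0),\qquad q\colon Q\to Y=Q\git H .
\]
We write $H_v$ for the stabilizer of $v\in V$ in $H$. The reduced complex space $\cM$ is defined by the following charts.

\begin{thm}[\cite{Cao26a}]\label{thm:charts}
There are a coordinate ball $B\subset\cT$ about $b_0$, a ball $U\subset V$ about $0$, an open set $W\ni q(0)$ in $Y$ with $q^{-1}(W)\subset H\cdot U$, and an open holomorphic embedding
\[
 \chi\colon B\times W\to\cM,\qquad p\chi(b,y)=b.
\]
For $b\in B$ and $v\in Q\cap U$ there are Higgs pairs $\theta(b,v)$ on $X_b=(\Sigma,j_b)$, with $\theta(b_0,0)=c$ and the following properties.
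\begin{enumerate}
\item[(K1)] The stabilizer of $\theta(b,v)$ in $\cG^\C$ is $H_v$. If $H\cdot v$ is closed and $q(v)\in W$, then $\theta(b,v)$ is polystable and represents $\chi(b,q(v))$.
\item[(K2)] The structure $j_b$ is given by a Beltrami differential $\mu=\mu(b)$ on $X$, and
\[
 \theta(b,v)=c_b+T_b\bigl(v+w(b,v)\bigr).
\]
Here $\mu(b)$ and the pair $c_b$ on $X_b$ depend smoothly on $b$. The map $w\colon B\times U\to(D'')^*A^2$ is holomorphic in every Sobolev norm. The pointwise linear map $T_b$ on one-forms is
\[
 T_b\,dz=dz+\mu\,d\bar z,\qquad
 T_b\,d\bar z=\frac{d\bar z+\bar\mu\,dz}{1-|\mu|^2}.
\]
\item[(K3)] On a neighborhood of $c$ in the space of $W^{k,2}$ pairs on $X$ there is a holomorphic map $\kappa$ to $U$ such that $\kappa(c)=0$ and $d\kappa_c$ is the harmonic projection. Every Higgs pair $c'$ in this neighborhood has $\kappa(c')\in Q$ and is gauge equivalent to $\theta(b_0,\kappa(c'))$.
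\end{enumerate}
\end{thm}

For the chart and (K1), see~\cite[Theorems~A, 2.16 and~2.19, Corollary~2.21, and Proposition~3.7]{Cao26a}. For (K2) and (K3), see~\cite[Propositions~2.4 and~2.10 and Lemma~2.11]{Cao26a}. The map $T_b$ rewrites the coefficients used there as forms on $X_b$, and $\kappa$ takes the harmonic part in Coulomb gauge. The same material is quoted as background in~\cite[Sections~2.4 and~6.1]{Cao26b}, and we number it as that paper does.

\subsection{Affine quotients and semialgebraic sets}\label{sec:classical}
We use two groups of textbook facts.
\begin{enumerate}
\item[(G)] Let a reductive group $H$ act on a complex affine variety $Q$. The map $Q\to Q\git H=\Spec\C[Q]^H$ is onto and sends closed invariant subvarieties to closed subvarieties. Each fiber contains one closed orbit, and its other orbits have strictly larger dimension. See~\cite[Chapter~3]{New78}.
\item[(S)] A set defined from semialgebraic sets by a first-order formula is semialgebraic. A semialgebraic set $C$ has finitely many connected components, all semialgebraic. If $0\in\overline C$, there is a real analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(t)\in C$ for small $t>0$. See~\cite[Sections~2.2 and~2.4 and Proposition~8.1.13]{BCR98}.
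\end{enumerate}

\section{Orbit-type decompositions}\label{sec:local}
We show that the function $\delta([c])=\dim H_c$ on $\cM$ determines the strata.

\begin{lem}\label{lem:algebra}
Every Higgs pair $c$ satisfies $\cA_c=\C\Id\oplus\,\fh_c$. Consequently, if two Higgs pairs have stabilizers $H_{c'}\subset H_c$ of the same dimension, then $H_{c'}=H_c$.
\end{lem}

\begin{proof}
The trace of an element of $\cA_c$ is holomorphic, hence constant. By~\eqref{eq:stabilizer}, the trace-free elements form $\fh_c$. This proves the identity. In the second assertion the Lie algebras coincide, so $\cA_{c'}=\cA_c$, and~\eqref{eq:stabilizer} gives $H_{c'}=H_c$.
\end{proof}

Take the chart centered at $x$. Write $V=V^H\oplus N$ with $N$ an $H$-invariant complement. For $v_0\in V^H$ and $\xi\in\fh$ we have $[\xi,v_0]=0$ and $\Omega([\xi,v],v_0)=-\Omega(v,[\xi,v_0])=0$. Hence $\nu(v_0+v)=\nu(v)$, and
\[
 Q=V^H\times(Q\cap N),\qquad Y=V^H\times R,\qquad R=(Q\cap N)\git H .
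\]
Embed $R$ as an algebraic subset of $\C^n$, with the image of $0\in N$ at the origin. Shrink $W$ to $O\times R^\circ$, where $O\subset V^H\cap U$ is a ball about $0$ and $R^\circ$ is the intersection of $R$ with an open ball about $0$. Put $P=B\times O$. Through $\chi$ we regard
\[
 P\times R^\circ\subset P\times\C^n
\]
as an open neighborhood of $x$ in $\cM$.

\begin{prop}\label{prop:local}
On $P\times R^\circ$ the following hold.
\begin{enumerate}
\item For each $j$ there is an algebraic set $R_j\subset\C^n$ such that $\{\delta\geq j\}=P\times(R_j\cap R^\circ)$.
\item We have $\delta\leq\delta(x)$, with equality exactly on $P\times\{0\}$. The point $(u,0)$ is represented by $\theta(u)$, whose stabilizer is $H$.
\end{enumerate}
\end{prop}

\begin{proof}
For $y\in W$, the closed orbit in $q^{-1}(y)$ meets $U$. So (K1) and (G) give
\begin{equation}\label{eq:max}
 \delta(\chi(b,y))=\max\{\dim H_v:v\in q^{-1}(y)\},
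\end{equation}
and the maximum is attained only on the closed orbit. Adding an element of $V^H$ to $v$ does not change $H_v$. Thus (1) holds with $R_j$ the image in $R$ of $\{v\in Q\cap N:\dim H_v\geq j\}$. The latter set is invariant and is defined by a bound on the rank of $\xi\mapsto[\xi,v]$, so $R_j$ is algebraic by (G).

The inequality in (2) is clear from~\eqref{eq:max}. Equality means that some $v\in q^{-1}(y)$ commutes with $\fh$. By Lemma~\ref{lem:algebra}, such a $v$ commutes with $\cA_c\supset H$. So equality holds exactly when $y\in q(V^H)$. The last assertion is (K1), since a fixed vector is a closed orbit.
\end{proof}

\begin{cor}\label{cor:levels}
The strata of $\cM$ are the connected components of the level sets of $\delta$.
\end{cor}

\begin{proof}
The orbit type determines $\delta$. By Proposition~\ref{prop:local}(2), the orbit type is locally constant on each level set of $\delta$. So every orbit-type locus is open and closed in a level set.
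\end{proof}

\section{Whitney stratification}\label{sec:whitney}
The only estimate we need is the classical one at a point.

\begin{lem}\label{lem:whitney}
Let $C\subset\C^n\setminus\{0\}$ be a smooth submanifold that is semialgebraic. Regard each $T_zC$ as a linear subspace of $\C^n$. Then $\dist(z,T_zC)=o(|z|)$ as $z\to0$ in $C$.
\end{lem}

\begin{proof}
Otherwise, for some $\varepsilon>0$, the origin lies in the closure of
\[
 \{z\in C:\dist(z,T_zC)\geq\varepsilon|z|\}.
\]
This set is semialgebraic, because tangent vectors have a first-order description as limits of rescaled secants. By (S), it contains the part $t>0$ of an analytic arc $\gamma(t)=at^l+O(t^{l+1})$ with $a\neq0$ and $l\geq1$. But $\gamma'(t)$ is tangent to $C$, and $\gamma(t)-(t/l)\gamma'(t)=O(t^{l+1})=o(|\gamma(t)|)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $x$ lie in the stratum $\sS$, and work in its neighborhood $P\times R^\circ$.

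\emph{Local finiteness.} By Proposition~\ref{prop:local}, there are finitely many level sets of $\delta$ in this neighborhood. Each is the product of $P$ with a semialgebraic set $(R_j\setminus R_{j+1})\cap R^\circ$. Such a set has finitely many components. Since $P$ is connected, Corollary~\ref{cor:levels} shows that the product of $P$ with a component lies in one stratum. Hence only finitely many strata $\sR$ meet the neighborhood, and each satisfies
\begin{equation}\label{eq:product}
 \sR\cap(P\times R^\circ)=P\times C_\sR,\qquad C_\sR\text{ semialgebraic}.
\end{equation}
Proposition~\ref{prop:local}(2) gives $C_\sS=\{0\}$.

\emph{Smoothness and submersion.} Near $x$, the stratum $\sS$ is therefore the closed complex submanifold $P\times\{0\}$, and $p$ is the projection $B\times O\to B$ on it. Since $x$ was arbitrary, every stratum is a locally closed complex submanifold on which $p$ is a submersion.

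\emph{Frontier condition.} If $x\in\overline\sR$, then $0\in\overline{C_\sR}$, so $P\times\{0\}\subset\overline\sR$. Thus $\sS\cap\overline\sR$ is both open and closed in the connected set $\sS$.

\emph{Whitney conditions.} Let $\sR\neq\sS$ and $C=C_\sR$. We already know that $P\times C$ is a manifold. Its tangent spaces contain all directions along $P$, which gives condition~(a). For the same reason $P\times C$ is transverse to each $\{u\}\times\C^n$. So $C$ is a manifold, and $T_{(u,z)}\sR=T_uP\oplus T_zC$. The secant $s=(u-u',z)$ from $(u',0)\in\sS$ to $(u,z)\in\sR$ therefore satisfies
\[
 \frac{\dist(s,T_{(u,z)}\sR)}{|s|}\leq\frac{\dist(z,T_zC)}{|z|}.
\]
By Lemma~\ref{lem:whitney}, the right side tends to $0$ as $z\to0$. This is condition~(b).
\end{proof}

\section{Harmonic lifts}\label{sec:harmonic}
We first describe the vertical tangent spaces without reference to a chart. Then we construct the lifts and prove Theorem~\ref{thm:B}. A family of pairs on a fixed curve is called smooth if it is a smooth map from a manifold to the space of $W^{k,2}$ pairs.

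\subsection{Vertical tangent spaces and lifts}

\begin{lem}\label{lem:tangent}
For the polystable pairs $c$ with $[c]\in\sS_b$, there are unique complex-linear isomorphisms
\[
 \iota_c\colon T_{[c]}\sS_b\longrightarrow\bH^1(c)^{H_c}
\]
with the following property. If $c_t$ is a smooth family of polystable pairs on one curve, with classes in $\sS_b$, then $t\mapsto[c_t]$ is smooth, and $\iota_{c_t}$ sends its derivative to the cohomology class of the derivative of $c_t$.
\end{lem}

\begin{proof}
After a fixed gauge transformation, we may assume that $c$ is a solution. The chart centered at $c$ identifies $\sS_b$ near $[c]$ with $O\subset V^H$. Let $\iota_c$ be the differential of this identification.

Let $c_t$ be a family as above with $c_0=c$, and put $v_t=\kappa(c_t)$ for $t$ near $0$. By (K3) and (K1), $\dim H_{v_t}=\delta([c_t])=\dim H$. So $v_t\in V^H$ by Lemma~\ref{lem:algebra}, and $v_t$ is the coordinate of $[c_t]$. It is smooth in $t$, and $\dot v_0$ is the harmonic part of $\dot c_0$, as required. The family $\theta(b,v)$, $v\in O$, realizes every tangent vector, which gives uniqueness.
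\end{proof}

By uniqueness, the maps $\iota_c$ commute with isomorphisms of marked Higgs bundles. We return to the chart centered at a solution $c$, and put $u_0=(b_0,0)\in P$.

\begin{prop}\label{prop:lifts}
After shrinking $P$, there are trace-free Hermitian sections $s(u)$, smooth on $P\times\Sigma$, such that $\widehat c(u)=\theta(u)^{\exp s(u)}$ is a solution with stabilizer $H$.
\end{prop}

\begin{proof}
Put $\cA=\cA_c$. By Lemma~\ref{lem:algebra}, this is the endomorphism algebra of every $\theta(u)$, $u\in P$. Let $\fp$ be the space of trace-free Hermitian sections that commute with $\cA$ and are $L^2$-orthogonal to $\cA$. Let $\fp_l$ be its $W^{l,2}$ completion. For $s\in\fp$, the pair $c'=\theta(u)^{\exp s}$ again has endomorphism algebra $\cA$ and stabilizer $H$. Set
\[
 \Phi(u,s)=i\Lambda\,m(c').
\]

We claim that $\Phi(u,s)\in\fp$. It is Hermitian and trace-free. Since $\cA$ is closed under adjoints, its elements are parallel for $c'$ and commute with the Higgs field and its adjoint. So they commute with $\Phi(u,s)$. For an orthogonal projection $e\in\cA$, the Chern--Weil formula gives
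\[
 \int_\Sigma i\tr\bigl(e\,m(c')\bigr)=\int_\Sigma i\tr(eF_{c'})=2\pi\deg(eE).
\]
The right side does not depend on $(u,s)$, and the left side vanishes at $(u_0,0)$. These projections span $\cA$, so the claim follows.

Thus $\Phi$ extends to a smooth map $P\times\fp_{l+1}\to\fp_{l-1}$ for every $l\geq k$. By~\eqref{eq:dm}, its derivative $\partial_s\Phi$ at $(u_0,0)$ is $-2\Delta$. The operator $\Delta$ is invertible on the trace-free sections orthogonal to $\cA$. Taking adjoints and taking commutators with elements of $\cA$ both preserve this space and commute with $\Delta$. Hence $\Delta\colon\fp_{l+1}\to\fp_{l-1}$ is invertible. The implicit function theorem gives a small smooth map $s\colon P\to\fp_{k+1}$ with $\Phi(u,s(u))=0$, and with $\partial_s\Phi$ invertible along its graph.

Each $s(u)$ is smooth by elliptic regularity. So $\partial_s\Phi$ at $(u,s(u))$ is the restriction of an elliptic operator with smooth coefficients, and it is invertible for every $l\geq k$. Apply the implicit function theorem at this point in $\fp_{l+1}$. Local uniqueness shows that $s$ is smooth as a map to every $\fp_{l+1}$, hence smooth on $P\times\Sigma$.
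\end{proof}

\subsection{Comparison with the unitary quotient}
For a solution $c$, the algebra $\cA_c$ is closed under adjoints, so $\fh_c$ is the complexification of $\Lie K_c$. By Lemma~\ref{lem:algebra}, each of $K_c$ and $H_c$ spans $\cA_c$. Conjugating either group is therefore the same as conjugating the algebra, and the usual polar decomposition argument for self-adjoint algebras applies.

\begin{lem}\label{lem:polar}
Let $c,c'$ be solutions. Then $H_c$ and $H_{c'}$ are conjugate in $\cG^\C$ if and only if $K_c$ and $K_{c'}$ are conjugate in $\cG$.
\end{lem}

\begin{proof}
Suppose that $\sigma\cA_c\sigma^{-1}=\cA_{c'}$ with $\sigma\in\cG^\C$. We must find a unitary element with the same property. Taking adjoints shows that $h=\sigma^*\sigma$ normalizes $\cA_c$. The operator $\Ad(h)$ is pointwise positive and self-adjoint, so $\cA_c$ has a basis of eigenvectors with positive eigenvalues. Its pointwise square root $\Ad(h^{1/2})$ multiplies these vectors by the square roots of the eigenvalues, and hence preserves $\cA_c$. So $\sigma h^{-1/2}\in\cG$ conjugates $\cA_c$ to $\cA_{c'}$.
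\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:lifts} gives the lifts.

\emph{The tensors.} For a solution $c$, the space $\cH^1(c)^{H_c}=\cH^1(c)^{K_c}$ is preserved by $I$ and $J$. Use $\iota_c$ to transport $I$, $J$, $IJ$ and the $L^2$ metric to $T_{[c]}\sS_b$. The result depends only on $[c]$, because two solutions representing one point are unitarily isomorphic.

To check smoothness, take a lift $\widehat c$ and a vector $t\in V^H$, and let $\eta(u)$ be the derivative of $\widehat c$ in the direction $t$. By Lemma~\ref{lem:tangent}, $\iota_{\widehat c(u)}$ sends the coordinate vector $t$ to the harmonic form
\begin{equation}\label{eq:frame}
 \eta(u)-D_u''\Delta_u^{-1}(D_u'')^*\eta(u),
\end{equation}
where the operators are those of $\widehat c(u)$. On $A^0$, neither the $L^2$ product nor the kernel $\fh$ of $\Delta_u$ depends on $u$. So $\Delta_u$ is a smooth family of isomorphisms between Sobolev completions of the fixed space $\fh^\perp$, and~\eqref{eq:frame} is smooth on $P\times\Sigma$. As $t$ runs through a basis, we obtain a smooth frame of the spaces $\cH^1(\widehat c(u))^H$. They therefore form a smooth bundle isomorphic to $T_{\sS/\cT}$ through $\iota$. The tensors are smooth in this frame because the Hodge star of $X_b$ is smooth in $b$.

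\emph{The map $\HK_b$.} By Lemma~\ref{lem:polar}, the homeomorphism $\HK_b$ matches the orbit types. So it identifies the strata of $\cM_{\mathrm{Hit},b}$ with the components of the sets $\sS_b$. The quotient structure on such a stratum, in the sense of~\cite{DS97,Fan22b}, is determined by two properties:
\begin{enumerate}
\item smooth families of solutions in the stratum induce smooth maps to it, and smooth local lifts exist;
\item along these families, the three K\"ahler forms pull back to the flat ones.
\end{enumerate}
We verify both for our structure on $\sS_b$. Property~(1) is given by Lemma~\ref{lem:tangent} and Proposition~\ref{prop:lifts}.

For (2), write a derivative of a family of solutions as $\eta=\eta_0+D''\xi$ with $\eta_0$ harmonic. Both $\eta$ and $\eta_0$ lie in $\ker dm$. So~\eqref{eq:dm} gives $D''(\xi+\xi^*)=0$, and we may take $\xi$ skew-Hermitian. Then $\eta-\eta_0$ is tangent to the $\cG$-orbit. By the moment map property, it is orthogonal under all three flat K\"ahler forms to every solution of the linearized equations. These forms thus take the same values on two derivatives as on their harmonic parts. By Lemma~\ref{lem:tangent}, this is (2).

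Applied to a lift, (2) shows that our three forms are closed, so the structure is indeed hyperk\"ahler~\cite[Lemma~6.8]{Hit87}. Since $\iota_c$ is complex linear, $I$ is the complex structure of $\sS_b\subset\cM$. Hence $\HK_b$ is biholomorphic on every stratum.
\end{proof}

\section{Relative symplectic forms}\label{sec:forms}
We define $\Omega_{\sS/\cT}$ at $[c]\in\sS$ to be $\iota_c^*\Omega$. This does not depend on the representative $c$. By Lemma~\ref{lem:tangent}, it is computed in any family by the trace pairing of the vertical derivatives, or of their harmonic parts. It remains to express this form in the chart centered at a solution $c$.

\begin{lem}\label{lem:trace}
For each $b\in B$, the map $v\mapsto\theta(b,v)$, defined on all of $U$ by the formula in \textup{(K2)}, pulls $\Omega$ back to the constant form $\Omega|_V$.
\end{lem}

\begin{proof}
Since $T_b\,dz\wedge T_b\,d\bar z=dz\wedge d\bar z$, the map $T_b$ preserves $\Omega$. On two-forms, $(D'')^*=iD'\Lambda$. So the derivative of $v+w(b,v)$ in a direction $t\in V$ has the form $t+D'\xi$. Harmonic forms are $D'$-closed, and $D'$-exact forms are $\Omega$-orthogonal to $D'$-closed ones.
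\end{proof}

The next proposition treats the strata away from the center of the chart.

\begin{prop}\label{prop:reduction}
Let $b\in B$, and let $v\in Q\cap U$ have closed orbit and $q(v)\in W$. Put $L=H_v$, and let $\sS$ be the stratum containing $\chi(b,q(v))$. A small connected neighborhood $Z$ of $v$ in $Q\cap V^L$ is a complex manifold with $T_vZ=V^L\cap\ker d\nu_v$. Its points have closed orbits and stabilizer $L$. The map
\[
 \rho\colon Z\to\sS_b,\qquad \rho(v')=\chi(b,q(v')),
\]
is a holomorphic submersion, and $\rho^*\Omega_{\sS/\cT}=\Omega|_Z$.
\end{prop}

\begin{proof}
The group $L$ is the stabilizer of the polystable pair $c'=\theta(b,v)$, so it is reductive. Put $\fl=\Lie L$. Since $\langle d\nu_v(t),\xi\rangle=\Omega([\xi,v],t)$ and $\Omega$ is nondegenerate on $V$, the image of $d\nu_v$ is $(\fh/\fl)^*$. The map $\nu$ sends $V^L$ into $((\fh/\fl)^*)^L$. This restriction is a submersion at $v$, because taking $L$-invariants is exact. So $Z$ is a manifold with the stated tangent space, and its codimension in $V^L$ is
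\[
 e=\dim\fh^L-\dim\fl^L .
\]

By Proposition~\ref{prop:local}(2), $\delta$ is upper semicontinuous. With~\eqref{eq:max}, this gives, for $v'\in Z$ near $v$,
\[
 \dim L\leq\dim H_{v'}\leq\delta(\rho(v'))\leq\delta(\rho(v))=\dim L .
\]
Hence the orbit of $v'$ is closed, $H_{v'}=L$ by (K1) and Lemma~\ref{lem:algebra}, and $\rho(Z)\subset\sS_b$ by Corollary~\ref{cor:levels}. Lemmas~\ref{lem:tangent} and~\ref{lem:trace}, applied to the family $\theta(b,v')$, now give $\rho^*\Omega_{\sS/\cT}=\Omega|_Z$.

The space $V^L$ is symplectic, so $\Omega$ has rank at least $\dim V^L-2e$ on $T_vZ$. The rank of $d\rho_v$ is at least as large. We finish by showing that $\dim V^L-2e=\dim\sS_b$.

The group $L$ acts by automorphisms of both $c$ and $c'$. Averaging over a maximal compact subgroup shows that $\sF=(\End_0E)^L$ is a holomorphic direct summand of $\End_0E$ for either pair. The $L$-invariant part of either deformation complex resolves a complex $\sF\to\sF\otimes K$, with $K$ the canonical bundle of the curve. By Riemann--Roch, both parts have Euler characteristic $(2-2g)\rank\sF$. Therefore
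\[
 2\dim\fh^L-\dim V^L=2\dim\fl^L-\dim\bH^1(c')^L .
\]
By Lemma~\ref{lem:tangent}, $\dim\bH^1(c')^L=\dim\sS_b$, which gives the required equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In the coordinates $B\times O$ centered at a point of $\sS$, Lemmas~\ref{lem:tangent} and~\ref{lem:trace} identify $\Omega_{\sS/\cT}$ with the constant form $\Omega|_{V^H}$. So it is holomorphic and relatively closed. It is nondegenerate because $J$ preserves $V^H$ and $\Omega(t,Jt)=\|t\|^2$.

A local orbit-type stratum is a component $\sR$ of the set of points of $W$ whose closed orbits have stabilizers in one $H$-conjugacy class. Its reduced trace form is, by definition, the form whose pullback to the union of these closed orbits is the restriction of $\Omega$. By Corollary~\ref{cor:levels}, $\chi(B\times\sR)$ lies in one stratum $\sS$. Apply Proposition~\ref{prop:reduction} over any point of $\sR$. Then $q(Z)\subset\sR$, and $\rho(Z)$ is open in $\sS_b$. So $\chi(b,\cdot)$ identifies $\sR$ with an open subset of $\sS_b$. The two forms both pull back to $\Omega|_Z$ under the submersion $\rho$, and hence they are equal.
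\end{proof}

\section{Poisson structure}\label{sec:poisson}
On a holomorphic symplectic manifold with form $\omega$, we define $\X_f$ by $\omega(\X_f,\cdot)=df$ and put $\{f,f'\}=\omega(\X_f,\X_{f'})$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For local holomorphic functions $f,f'$ on $\cM$, define $\{f,f'\}$ at each point by restricting to the symplectic manifold $\sS_b$ through that point. Since $\cM$ is reduced, no other bracket can have the required restrictions. It suffices to show that $\{f,f'\}$ is holomorphic. The Poisson identities and bilinearity over $p^{-1}\cO_{\cT}$ then hold because they hold on every $\sS_b$.

Work in a chart $B\times W$. Generators $F_1,\dots,F_l$ of $\C[V]^H$ induce functions $f_1,\dots,f_l$ that embed $Y$ in $\C^l$. Locally, every holomorphic function on the chart is a holomorphic function of $b$ and the $f_i$. By the chain rule on each $\sS_b$, we need only treat $\{f_i,f_j\}$.

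Write a point of the chart as $\rho(v)$, in the notation of Proposition~\ref{prop:reduction}. Since $F_i$ is invariant, the vector $\X_{F_i}(v)\in V$ is fixed by $L$ and is $\Omega$-orthogonal to $[\fh,v]$. So it lies in $T_vZ$. For $t\in T_vZ$,
\[
 \Omega_{\sS/\cT}\bigl(d\rho(\X_{F_i}),d\rho(t)\bigr)
 =\Omega(\X_{F_i},t)=dF_i(t)=df_i\bigl(d\rho(t)\bigr).
\]
As $d\rho_v$ is onto, this gives $d\rho(\X_{F_i})=\X_{f_i}$. Hence
\[
 \{f_i,f_j\}\bigl(\chi(b,q(v))\bigr)=\Omega\bigl(\X_{F_i}(v),\X_{F_j}(v)\bigr).
\]
The right side is an $H$-invariant polynomial in $v$. So $\{f_i,f_j\}$ is a polynomial in $f_1,\dots,f_l$, and is holomorphic.
\end{proof}

\end{document}
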